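\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Thermal equilibrium in spontaneous localization models]{On the approach to thermal equilibrium in spontaneous localization models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albert proposed that the collapses of the GRW theory drive every initial wave function to thermal equilibrium. We prove this for a gas of $N$ hard spheres in a box at high energy $E$, for the GRW process and for Di\'osi's continuous model, with arbitrary fixed collapse parameters. After a time $o(E)$, in which the collapses change the energy by a vanishing fraction, the statistical operator is close in trace norm to an explicit function of the Hamiltonian, uniformly in the initial state. Neither ergodicity of the classical gas nor a hypothesis on eigenfunctions is needed. The result also covers ergodic billiards for which quantum unique ergodicity fails. The proof rests on an averaging theorem for quantum billiards with corners.
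\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ghirardi, Rimini and Weber (GRW, \cite{GRW,Tumulka}) each particle is hit at the times of a Poisson process of rate $\mu$. A hit multiplies the wave function by a Gaussian of width $1/\sqrt\alpha$ in the position of that particle, with a random centre. In Di\'osi's model \cite{Diosi} the collapse is driven continuously by a Wiener process $W$:
\[
 d\psi_t=-iH\psi_t\,dt+\sqrt\lambda\,(x-\langle x\rangle_t)\psi_t\cdot dW_t-\frac\lambda2|x-\langle x\rangle_t|^2\psi_t\,dt .
\]
Here $\hbar$ and the masses are $1$, and $x=(x_1,\dots,x_N)\in\R^n$ collects the positions. In both models the statistical operator $\rho_t=\mathbb E|\psi_t\rangle\langle\psi_t|$ solves
\begin{equation}\label{master}
 \frac{d}{dt}\rho_t=\cL\rho_t:=-i[H,\rho_t]-\Gamma\rho_t,\qquad (\Gamma\rho)(x,y)=\Gamma(x-y)\rho(x,y),
\end{equation}
where
\[
 \Gamma(z)=\mu\sum_{i=1}^N\bigl(1-e^{-\alpha|z_i|^2/4}\bigr)\quad\text{(GRW)},\qquad \Gamma(z)=\frac\lambda2|z|^2\quad\text{(Di\'osi)}.
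\]
D\"urr, Hinrichs and Kolb \cite{DHK} obtained the second process from the first in the limit $\mu\to\infty$ with $\mu\alpha/2=\lambda$. We keep all parameters fixed and write $\kappa$ for $\mu\alpha/2$ or $\lambda$, respectively.

Collapses were introduced to remove macroscopic superpositions. Albert \cite{Albert1,Albert2} proposed that they also explain irreversibility. They should bring \emph{every} initial wave function to thermal equilibrium with high probability, so that statistical mechanics needs no postulate about the probability of initial states. Unitary dynamics cannot do this: if $\psi$ is out of equilibrium, then the initial state $e^{itH}\psi$ is out of equilibrium at time $t$. The proposal has remained a conjecture (see \cite[\S3.6]{Chen}), and the molecular dynamics simulations of \cite{Vrugt} did not detect the effect. We know of no proof for an interacting gas. For the long time behaviour of a free particle under collapse see \cite{BDK} and the survey \cite{Kolokoltsov}. For unitary dynamics, equilibrium at most times was proved for all initial states in \cite{GLMTZ}, but with a Hamiltonian drawn at random.

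The question needs some care, because collapses heat the system at the rate $n\kappa/2$. If the initial energy is $E$, then after a time much longer than $E$ the noise has overwritten all momenta, even in an ideal gas. The content of the proposal is that equilibrium comes \emph{before} the heating is noticeable.

We prove that it does. For hard spheres in a box, with an arbitrary bounded additional potential, every state of energy at most $E$ has reached equilibrium in trace norm at a time $t_*(E)=o(E)$, and it is in equilibrium at all later times. The number of particles is fixed and $E\to\infty$. We obtain no rate for $t_*(E)/E$.

In units in which the energy is of order one, the effective Planck constant is $h\sim E^{-1/2}$. The momentum diffusion constant is then of order $h^3$, and the system has to be followed for up to $h^{-3}$ classical time units. This is far outside the range in which Lindblad equations are known to follow their Fokker--Planck approximations \cite{GZ,HRR}; the threshold found in \cite{HRR} is a diffusion constant of order $h^{4/3}$. We therefore compare with classical motion over bounded times only. Our guide is the theorem of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} that only the $H^1$ eigenfunctions of a fast flow can resist a weak diffusion. (For relaxation times of noisy quantum maps see \cite{FNW}.) Two further ingredients are needed. The first is a quantum inequality of Nash type \cite{Nash}, which holds although the collapses act on positions only and the configuration space has corners. It lets us start from arbitrary pure states. The second is that the regularity produced by the collapses, combined with Sinai's convexity of wave fronts \cite{Sinai}, replaces ergodicity. This matters because the ergodic theorem for hard spheres \cite{Simanyi} concerns the torus and not the box.

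In Section 2 we state the result and deduce it from an averaging theorem, which is proved in Section 3. The appendix checks the hypotheses for hard spheres.

\section{The long time limit of GRW}

Let the configuration space $Q\subset\R^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary. We assume that $Q$ is semialgebraic, that is, described by finitely many polynomial inequalities. Outside a set of dimension at most $n-2$ its boundary is then a smooth hypersurface \cite{BCR}, and we call the points of this hypersurface \emph{regular}. Let
\[
 H=-\tfrac12\Delta+V,\qquad 0\le V\in L^\infty(Q),
\]
with Dirichlet boundary conditions. Let $\Phi_\tau$ be the billiard flow on $Q\times\R^n$, consisting of free motion and specular reflection. It is defined almost everywhere and preserves Lebesgue measure \cite[Ch.~6]{CFS}.

\begin{condition}\label{cond}
At least one of the following holds.
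\begin{enumerate}
\item[(I)] The complement of $Q$ is locally convex at every regular point, and the linear reflections $S_y$ in the tangent spaces at regular points $y$ generate a dense subgroup of $O(n)$.
\item[(II)] The billiard flow is ergodic on $Q\times S^{n-1}$.
\end{enumerate}
\end{condition}

We show in the appendix that (I) holds for $N\ge2$ hard spheres in a cube, for all but finitely many diameters below that of the simple cubic packing. It also holds for every polygon with an angle that is an irrational multiple of $\pi$. The stadium satisfies (II) \cite{Bunimovich}, although almost every stadium has eigenfunctions that do not equidistribute \cite{Hassell}.

The energy obeys
\begin{equation}\label{energy}
 \tr(\rho_tH)\le\tr(\rho_0H)+n\kappa t/2 .
\end{equation}
Indeed, $e^{-t\Gamma(z)}$ is the characteristic function of a symmetric random vector $k$ with $\mathbb E|k|^2=n\kappa t$. Hence $e^{-t\Gamma}\rho=\mathbb E\,e^{ik\cdot x}\rho\,e^{-ik\cdot x}$, which has energy $\tr(\rho H)+n\kappa t/2$. Trotter's formula and the lower semicontinuity of the energy give \eqref{energy}.

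We next define the equilibrium states. Let $\xi_0$ be uniformly distributed on the sphere $|\xi_0|^2/2=v$ in $\R^n$, and add an independent standard Gaussian vector. Let $G_v(u)$ be the density of the sum at a point $\xi$ with $|\xi|^2/2=u$. Note that $0<G_v(u)\le e^{-(\sqrt u-\sqrt v)^2}$. Put
\[
 \omega_{T,E'}=\frac{G_{E'/T}(H/T)}{\tr G_{E'/T}(H/T)},\qquad
 \Theta_t\rho=\int\omega_{\kappa t,E'}\,\tr\bigl(\rho\,1_{\{H\in dE'\}}\bigr).
\]
For $E'=0$, $\omega_{T,E'}$ is the canonical state at temperature $T$. For $1\ll T\ll E'$ it is a smooth microcanonical state at energy $E'$, of relative width $\sqrt{T/E'}$. The state $\Theta_t\rho$ is a function of $H$, and it depends on $\rho$ only through the distribution of the energy.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}. There is a function $t_*$ with $t_*(E)/E\to0$ as $E\to\infty$ such that
\[
 \lim_{E\to\infty}\ \sup_{t\ge t_*(E)}\ \sup_{\tr(\rho H)\le E}\ \bigl\|e^{t\cL}\rho-\Theta_t\rho\bigr\|_{\tr}=0 .
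\]
The inner supremum runs over all density matrices, pure or mixed, with energy at most $E$.
\end{theorem}

This has the following consequence for the individual realization. As in \cite{GLMTZ}, a wave function is in equilibrium if it lies almost entirely in the subspace of the dominant macrostate.

\begin{corollary}
Let $\eps>0$ and let $E$ be large enough. Let $\psi_0$ be any unit vector of energy at most $E$, let $t\ge t_*(E)$, and put $\omega=\Theta_t|\psi_0\rangle\langle\psi_0|$. For every projection $\Pi$ with $\tr(\Pi\omega)\ge1-\eps^2$, both collapse processes satisfy
\[
 \mathbb P\bigl(\|\Pi\psi_t\|^2\ge1-\eps\bigr)\ge1-2\eps .
\]
For GRW, the law of all collapse times and centres after time $t$ is within $\eps$, in total variation, of their law for a system that is in the state $\omega$ at time $t$.
\end{corollary}

\begin{proof}
For large $E$ we have $\mathbb E\|(1-\Pi)\psi_t\|^2\le2\eps^2$, and Markov's inequality gives the first claim. The law of the later collapses is obtained by applying a positive operator valued measure to $\rho_t$ \cite{Tumulka}, which gives the second.
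\end{proof}

\begin{remark}
The collisions are needed. For an ideal gas in a cube, the argument for \eqref{energy} applies to each particle separately. A particle that starts in its ground state then still has energy $o(E)$ at time $o(E)$, whatever the energy of the others, whereas $\Theta_t\rho$ is symmetric in the particles. Note also that $\Theta_t$ involves only $\kappa$. So the relation $\mu\alpha/2=\lambda$ of \cite{DHK} makes the statistical operators of the two models agree at late times, without any limit in the parameters.
\end{remark}

\begin{remark}
As in the original GRW model, the particles are distinguishable. The theorem makes no claim about the limit $N\to\infty$, or about the time needed for equilibration at realistic values of the parameters.
\end{remark}

The proof uses the following notation. For $0<h\le\frac12$ put $p=-ih\nabla$ and $P=h^2H$. We extend operators $B$ on $L^2(Q)$ by zero to $L^2(\R^n)$ and set
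\[
 \nn B_1=(2\pi h)^n\tr|B|,\qquad \nn B_2^2=(2\pi h)^n\tr B^*B .
\]
Then $\nn B_2^2\le(2\pi h)^{-n}\nn B_1^2$. The Weyl symbol $b(x,\xi)=\int B(x+\frac z2,x-\frac z2)e^{-i\xi\cdot z/h}dz$ and its Fourier transform $\hat b(k,l)=(2\pi h)^n\tr(Be^{-i(k\cdot x+l\cdot p)})$ satisfy
\begin{equation}\label{weyl}
 \|b\|_{L^2}=\nn B_2,\qquad \|\nabla_\xi b\|_{L^2}=h^{-1}\nn{[x,B]}_2,\qquad \sup|\hat b|\le\nn B_1 .
\end{equation}
Squared norms of vectors of operators are summed over the components. We write $B_h\to F$ if the symbols of $B_h$ converge to $F$ in $L^2(\R^{2n})$ as $h\to0$. Finally, let $B(t)=e^{-itH}Be^{itH}$ and
\begin{equation}\label{K}
 \cK(B)=\nn B_2^2+\nn{P^{1/2}B}_2^2+h^{-2}\int_0^1\nn{[x,B(t)]}_2^2\,dt .
\end{equation}
Constants $c,C>0$ never depend on $h$. The key ingredient is Theorem \ref{thm:av} of the next section. It says that $\cK$ grows faster than $\nn\cdot_2^2$ on concentrated states, and that operators with bounded $\cK$ are asymptotically functions of the energy.

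\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that for every $R>0$
\begin{equation}\label{goal}
 \lim_{t\to\infty}\ \sup_{\tr(\rho H)\le R\kappa t}\|e^{t\cL}\rho-\Theta_t\rho\|_{\tr}=0 .
\end{equation}
One then obtains $t_*(E)=E/(\kappa R(E))$ by letting $R(E)$ tend to infinity slowly enough.

Suppose that \eqref{goal} fails. Then there are times $t_h=(\kappa h^2)^{-1}$, with $h\to0$ along a sequence, and states $\rho=\rho^h$ with $\tr(\rho P)\le R$, for which the distance is at least some $\eps_0>0$. For any state $\sigma$ and projection $\Pi$,
\begin{equation}\label{gentle}
 \|\sigma-\Pi\sigma\Pi\|_{\tr}\le2\bigl(\tr\sigma(1-\Pi)\bigr)^{1/2}.
\end{equation}
Both $e^{t\cL}$ and $\Theta_t$ contract the trace norm. After enlarging $R$ and halving $\eps_0$, we may therefore assume that the distribution $\pi_h$ of $P$ in the state $\rho$ is supported in $[0,R]$. We may also assume that $\pi_h$ converges weakly to some $\pi$. Let $\tilde\pi$ be the rotation invariant measure on $\R^n$ under which $|\xi|^2/2$ has law $\pi$. We proceed as follows.
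\begin{enumerate}
\item[\bf Step 1:] Functions of the energy evolve by the heat equation in $\xi$.
\item[\bf Step 2:] Within a small fraction of the time $t_h$, the state comes close to an operator with bounded $\cK$.
\item[\bf Step 3:] These two facts and Theorem \ref{thm:av} give a contradiction.
\end{enumerate}

\textbf{Step 1:} Let $\gamma_\theta$ be the centred Gaussian density on $\R^n$ with covariance $\theta$ times the identity, and let $M_\theta=(2\pi\theta)^{-n/2}e^{-P/\theta}$. By the Feynman--Kac formula,
\begin{equation}\label{FK}
 M_\theta\bigl(x+\tfrac{hz}2,x-\tfrac{hz}2\bigr)=(2\pi h)^{-n}e^{-\theta|z|^2/2}\,w_h(x,z),\qquad 0\le w_h\le1 .
\end{equation}
Here $w_h$ vanishes unless $x$ lies in the convex hull of $Q$. Moreover $w_h(x,z)\to1_Q(x)$ for $x\notin\partial Q$, because the Brownian bridge has duration $h^2/\theta$. We also have $\Gamma(hz)/(\kappa h^2)\to|z|^2/2$, and the left side never exceeds the right. Plancherel's theorem and dominated convergence give
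\begin{equation}\label{Mlim}
 M_\theta\to1_Q(x)\gamma_\theta(\xi),\qquad t_h\Gamma M_\theta\to-1_Q(x)\,\partial_\theta\gamma_\theta(\xi).
\end{equation}

For $\beta>0$ and any function $G$ we have $\nn{G(P)}_2\le C_\beta\sup_u|e^{\beta u}G(u)|$. By \eqref{Mlim} and the Stone--Weierstrass theorem it follows that
\begin{equation}\label{GP}
 G(P)\to1_Q(x)\,G(|\xi|^2/2),
\end{equation}
uniformly when $e^{\beta u}G(u)$ ranges over a compact subset of $C_0[0,\infty)$. Applied to $\sqrt{G_v}$, this gives $(2\pi h)^n\tr G_v(P)\to|Q|$, uniformly in $v\in[0,R]$. Therefore
\begin{equation}\label{W}
 W_h:=(2\pi h)^{-n}\Theta_{t_h}\rho\ \to\ |Q|^{-1}1_Q\,(\tilde\pi*\gamma_1).
\end{equation}

The semigroup $e^{t\cL}$ contracts $\nn\cdot_2$, and $M_\theta$ commutes with $H$. For $0\le s\le1$, Duhamel's formula thus yields
\[
 \nn{e^{st_h\cL}M_\theta-M_{\theta+s}}_2\le\int_\theta^{\theta+1}\nn{\partial_\vartheta M_\vartheta+t_h\Gamma M_\vartheta}_2\,d\vartheta .
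\]
The integrand is bounded and tends to zero by \eqref{Mlim} and \eqref{GP}. The functions $\gamma_\theta$ span a dense subspace of the radial functions in $L^2(\R^n)$. So for radial $f\in L^2(\R^n)$ and $s_h\to s\in(0,1]$, $s_h\le1$,
\begin{equation}\label{heat}
 B_h\to1_Q\,f\quad\Longrightarrow\quad e^{s_ht_h\cL}B_h\to1_Q\,(f*\gamma_s).
\end{equation}
Finally, \eqref{FK} and Schur's test show that the operator $\Gamma e^{-\beta P}$ has norm at most $C_\beta h^2$. Hence
\begin{equation}\label{laplace}
 \bigl|\tr\bigl(e^{-\beta P}e^{t\cL}\rho\bigr)-\tr\bigl(e^{-\beta P}\rho\bigr)\bigr|\le C_\beta h^2t .
\end{equation}

\textbf{Step 2:} We first bound the dissipation in one unit of time. For any Hilbert--Schmidt operator $B$,
\[
 \nn B_2^2-\nn{e^{\cL}B}_2^2=2I,\qquad I:=\int_0^1\nn{\Gamma^{1/2}e^{t\cL}B}_2^2\,dt .
\]
Since $\Gamma$ is bounded on $Q-Q$, Duhamel's formula gives $\nn{B(t)-e^{t\cL}B}_2^2\le CI$ for $t\le1$. Since also $\Gamma(z)\ge c|z|^2$ on $Q-Q$, we obtain
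\begin{equation}\label{diss}
 \nn B_2^2-\nn{e^{\cL}B}_2^2\ge c\int_0^1\nn{[x,B(t)]}_2^2\,dt .
\end{equation}

To control the second term of $\cK$ as well, we insert a weak damping $D=e^{-h^2P}$ of high energies. Fix $\eta\in(0,\frac12)$, put $k_0=\lfloor\eta t_h\rfloor$, and define positive operators by
\[
 A_0=(2\pi h)^{-n}\rho,\qquad B_k=DA_kD,\qquad A_{k+1}=e^{\cL}B_k .
\]
They satisfy $\nn{B_k}_1\le1$. We claim that
\begin{equation}\label{close}
 \nn{B_k-e^{k\cL}A_0}_1\le C\sqrt\eta\qquad(k<k_0),
\end{equation}
with $C$ independent of $\eta$. Let $\Psi_0=\Psi_0'$ be a purification of $\rho$ and let $\mathcal V$ be a Stinespring isometry of $e^{\cL}$. Put $\Psi_{k+1}=\mathcal V\Psi_k$ and $\Psi'_{k+1}=\mathcal VD\Psi_k'$, with a new environment in each step. The reduced states of $\Psi_k$ and $D\Psi_k'$ are $e^{k\cL}\rho$ and $(2\pi h)^nB_k$. As $0\le D\le1$, the convexity of $|\cdot|^2$ and the spectral theorem give
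\[
 \|\Psi_{k+1}-\Psi'_{k+1}\|^2=\|D(\Psi_k-\Psi_k')+(1-D)\Psi_k\|^2\le\|\Psi_k-\Psi_k'\|^2+\langle\Psi_k,(1-D)\Psi_k\rangle .
\]
By \eqref{energy} the last term is at most $h^2(R+n/2)$. Thus $\|\Psi_k-D\Psi'_k\|^2\le C\eta$, which proves \eqref{close}.

Let $y_k=\nn{A_k}_2^2$. In an eigenbasis of $P$ one sees from $e^u-1\ge u$ that $y_k-\nn{B_k}_2^2\ge4h^2\nn{P^{1/2}B_k}_2^2$. Together with \eqref{diss} this gives
\begin{equation}\label{drop}
 y_k-y_{k+1}\ge ch^2\bigl(\cK(B_k)-\nn{B_k}_2^2\bigr),\qquad y_{k+1}\le\nn{B_k}_2^2\le y_k .
\end{equation}
By Theorem \ref{thm:av}(a), $y_k-y_{k+1}\ge ch^2y_{k+1}^{1+\delta}$ as long as $y_{k+1}\ge y_*$. If $2^j\ge y_*$, then at most $1+C2^{-j\delta}h^{-2}$ of the $y_k$ therefore lie in $[2^j,2^{j+1})$. Since $y_0\le(2\pi h)^{-n}$, the number of $k$ with $y_k\ge2^{j_0}$ is at most
\[
 C\log(1/h)+C2^{-j_0\delta}h^{-2}.
\]
For a suitable $j_0=j_0(\eta)$ and small $h$, this is less than $k_0/2$. So $y_k\le2^{j_0}$ for $k\ge k_0/2$, and some $k=k(h)\in[k_0/2,k_0)$ has $y_k-y_{k+1}\le C_\eta h^2$. For this $k$, \eqref{drop} shows that $\cK(B_k)$ is bounded as $h\to0$.

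\textbf{Step 3:} By Theorem \ref{thm:av}(b) there is a subsequence along which $B_{k(h)}\to|Q|^{-1}1_Qf_\eta$ with $f_\eta$ radial, and $k(h)/t_h\to s_\eta\le\eta$. Pair $B_{k(h)}$ with $G(P)$ for $G\ge0$ and use \eqref{GP}. This shows that $f_\eta\ge0$ and $\int f_\eta\le1$. By \eqref{laplace} and \eqref{close}, for every $\beta>0$,
\[
 \Bigl|\int e^{-\beta|\xi|^2/2}f_\eta(\xi)\,d\xi-\int e^{-\beta v}\pi(dv)\Bigr|\le C\sqrt\eta+C_\beta\eta .
\]
By the continuity theorem for Laplace transforms, $f_\eta\,d\xi\to\tilde\pi$ weakly as $\eta\to0$. Plancherel's theorem and dominated convergence then give
\[
 r(\eta):=\|f_\eta*\gamma_{1-s_\eta}-\tilde\pi*\gamma_1\|_{L^2}\to0\qquad(\eta\to0).
\]

Let $A_h'=e^{(t_h-k(h))\cL}B_{k(h)}$. By \eqref{heat} and \eqref{W}, $\limsup\nn{A_h'-W_h}_2\le Cr(\eta)$. By \eqref{close}, $\nn{A'_h-e^{t_h\cL}A_0}_1\le C\sqrt\eta$. The projection $\Pi=1_{\{P\le R'\}}$ has rank at most $C_{R'}h^{-n}$, by \eqref{Mlim}. The Cauchy--Schwarz inequality therefore gives, along the subsequence,
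\[
 \limsup\bigl\|\Pi\bigl(e^{t_h\cL}\rho-\Theta_{t_h}\rho\bigr)\Pi\bigr\|_{\tr}\le r':=C\sqrt\eta+C_{R'}\,r(\eta).
\]
By \eqref{energy}, the state $e^{t_h\cL}\rho$ gives weight at most $C/R'$ to $1-\Pi$. So $\Theta_{t_h}\rho$ gives it weight at most $C/R'+r'+o(1)$. Now \eqref{gentle} yields
\[
 \eps_0\le r'+4\,(C/R'+r')^{1/2}.
\]
This is false if we choose first $R'$ large and then $\eta$ small.
\end{proof}

\section{An averaging theorem for quantum billiards}

The collapses do not appear in this section. The functional \eqref{K} controls only derivatives of the symbol in $\xi$. But it does so along the unitary evolution, over $1/h$ units of the classical time $\tau=t/h$.

\begin{theorem}\label{thm:av}
\begin{enumerate}
\item[]
\item[(a)] There are $c,\delta,y_*>0$, independent of $h$, such that every self-adjoint $B$ with $\nn B_1\le1$ and $y:=\nn B_2^2\ge y_*$ satisfies
\[
 \cK(B)-y\ge c\,y^{1+\delta}.
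\]
\item[(b)] Assume Condition \ref{cond}. If $B_h$ are self-adjoint and $\cK(B_h)$ is bounded along a sequence $h\to0$, then along a subsequence $B_h\to1_Q(x)f(\xi)$ for some radial $f\in L^2(\R^n)$.
\end{enumerate}
\end{theorem}

We use two known facts about the Dirichlet problem. The first is Rellich's identity on Lipschitz domains \cite[Ch.~5]{Necas}. Let $\nu$ be the outer normal and $Z$ a smooth real vector field. If $\psi\in H^1_0(Q)$ and $\Delta\psi\in L^2(Q)$, then $\partial_\nu\psi\in L^2(\partial Q)$ and
\begin{equation}\label{rellich}
 2\re\int_Q\Delta\bar\psi\,Z\cdot\nabla\psi=\int_{\partial Q}Z\cdot\nu\,|\partial_\nu\psi|^2+\int_Q\Bigl(\dv Z\,|\nabla\psi|^2-2\re\sum_{j,k}\partial_jZ_k\,\partial_j\bar\psi\,\partial_k\psi\Bigr).
\end{equation}

The second is Egorov's theorem for billiards, see \cite{ZZ} and \cite[Appendix~A]{DZ}. Let $\Omega_\tau\subset Q\times(\R^n\setminus\{0\})$ consist of the points whose trajectory up to time $\tau$ has finitely many reflections, all transversal and at regular points, and ends in $Q$. This set is open and of full measure, and $\Phi_\tau:\Omega_\tau\to\Omega_{-\tau}$ is a symplectic diffeomorphism. Let $\Op(g)$ be the Weyl quantization of $g$, compressed to $L^2(Q)$. For $V=0$, $g\in C_c^\infty(\Omega_\tau)$ and $\chi\in C_c^\infty(Q)$,
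\[
 \bigl\|\chi\bigl(e^{-ih\tau H}\Op(g)e^{ih\tau H}-\Op(g\circ\Phi_{-\tau})\bigr)\chi\bigr\|\to0\qquad(h\to0).
\]
A bounded $V$ changes $e^{-ih\tau H}$ by $O(h)$, so the same holds in our setting. We need the following consequence:
\begin{equation}\label{egorov}
 B_h\to F\quad\Longrightarrow\quad F=0\text{ outside }Q\times\R^n\quad\text{and}\quad B_h(h\tau)\to F\circ\Phi_{-\tau}.
\end{equation}
The first claim holds because $\Op(g)=O(h^\infty)$ for test functions $g$ supported off $\overline Q\times\R^n$. For the second, take first $B_h=\Op(g)$ with $g\in C_c^\infty(\Omega_\tau)$. Quantizations of test functions are bounded in $\nn\cdot_1$, so Egorov's theorem gives weak convergence of the symbols on $Q\times\R^n$. The norms converge too, because both evolutions are isometric, and so the convergence is strong. The general case follows by density.

\begin{proof}[Proof of Theorem \ref{thm:av}]
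We use Lemmas \ref{lem:boundary} and \ref{lem:classical}, which are proved below. Since $Q$ is semialgebraic, some nonzero real polynomial $\varphi$ vanishes on $\partial Q$. Fix a smooth $\zeta:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $h^{1/2}\le\eps\le1$ put
\[
 \chi=1_Q\bigl(1-\zeta(2\varphi/\eps)\bigr)\in C_c^\infty(Q).
\]
Let $B$ be self-adjoint, and let $b_t$ and $\tilde b_t$ be the symbols of $B(t)$ and $\chi B(t)\chi$. Let $\cP_\eps$ be the projection in $L^2(\R^{2n})$ onto the frequencies $(k,l)$ with $|k|,|l|\le\eps^{-3}$. Both parts of the theorem follow from the estimate
\begin{equation}\label{smooth}
 \int_0^1\|b_t-\cP_\eps\tilde b_t\|_{L^2}^2\,dt\le C\eps^a\,\cK(B),
\end{equation}
where $a>0$ is independent of $h$, $\eps$ and $B$.

To prove \eqref{smooth} we may assume, by density, that $B$ is a finite matrix in an eigenbasis of $H$. We have $\nn{B(t)-\chi B(t)\chi}_2\le2\nn{1_{\{|\varphi|\le\eps\}}B(t)}_2$. By Lemma \ref{lem:boundary}, the difference $b_t-\tilde b_t$ therefore contributes at most $C\eps^a\cK(B)$.

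It remains to bound $(1-\cP_\eps)\tilde b_t$. We use a simple form of kinetic hypoellipticity (compare \cite{Bouchut}). On $L^2(\R^n)$,
\[
 ih^2\partial_t(\chi B(t)\chi)=[\tfrac{p^2}2,\chi B(t)\chi]-[\tfrac{p^2}2,\chi]B(t)\chi-\chi B(t)[\tfrac{p^2}2,\chi]+h^2\chi[V,B(t)]\chi .
\]
Here $[\frac{p^2}2,\chi]=-ih\nabla\chi\cdot p-\frac{h^2}2\Delta\chi$, and $\nn{pB(t)}_2^2\le2\nn{P^{1/2}B}_2^2$. Passing to symbols, we get
\[
 \|h\partial_t\tilde b_t+\xi\cdot\nabla_x\tilde b_t\|_{L^2}\le C\eps^{-1}\cK(B)^{1/2}.
\]
Let $\sigma=\eps^2$ if $t\ge\frac12$ and $\sigma=-\eps^2$ otherwise, so that $t-h\sigma\in[0,1]$. Integrating along the free flow shows that the Fourier transform of $\tilde b_t$ at $(k,l)$ equals that of $\tilde b_{t-h\sigma}$ at $(k,l+\sigma k)$, up to an error of $L^2$ norm at most $C\eps\cK(B)^{1/2}$. If $|k|>\eps^{-3}$ or $|l|>\eps^{-3}$, then $|l|>1/(2\eps)$ or $|l+\sigma k|>1/(2\eps)$. Hence
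\[
 \|(1-\cP_\eps)\tilde b_t\|_{L^2}\le C\eps\bigl(\|\nabla_\xi\tilde b_t\|_{L^2}+\|\nabla_\xi\tilde b_{t-h\sigma}\|_{L^2}+\cK(B)^{1/2}\bigr).
\]
Since $\chi$ commutes with $x$, \eqref{weyl} gives $\|\nabla_\xi\tilde b_t\|_{L^2}\le h^{-1}\nn{[x,B(t)]}_2$. Squaring and integrating in $t$ proves \eqref{smooth}.

(a) By the last inequality in \eqref{weyl}, $\|\cP_\eps\tilde b_t\|_{L^2}^2\le C\eps^{-6n}\nn B_1^2$. So \eqref{smooth} implies
\[
 y\le C\eps^a\cK(B)+C\eps^{-6n}
\]
for $h^{1/2}\le\eps\le1$. For $\eps<h^{1/2}$ this inequality holds as well, because $y\le(2\pi h)^{-n}$. If $y\ge2C$ we choose $\eps^{6n}=2C/y$ and find $\cK(B)\ge cy^{1+\delta}$ with $\delta=a/(6n)$. For large $y$ the claim follows.

(b) Let $m_h(t)=h^{-2}\nn{[x,B_h(t)]}_2^2$, whose integral over $[0,1]$ is bounded. Define $\eps_j$ by $\eps_j^a=8^{-j}$. If $K$ is a large constant, there is a time $\bar t=\bar t(h)\in[\frac13,\frac23]$ with the two properties
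\begin{align}
 \frac1{2T}\int_{-T}^Tm_h(\bar t+h\tau)\,d\tau&\le K &&\text{for all } 0<T\le1/(3h),\label{maximal}\\
 \|(1-\cP_{\eps_j})b_{\bar t}\|_{L^2}^2&\le K4^{-j} &&\text{for all $j\ge0$ with }\eps_j\ge h^{1/2}.\label{tight}
\end{align}
Indeed, \eqref{maximal} fails on a set of times of measure at most $C/K$, by the Hardy--Littlewood maximal inequality. The same is true of \eqref{tight}, by \eqref{smooth} and Chebyshev's inequality.

The symbols $b_{\bar t}$ are supported over the convex hull of $Q$. Also $\xi b_{\bar t}$, the symbol of $\frac12(pB_h(\bar t)+B_h(\bar t)p)$, is bounded in $L^2$. With \eqref{tight}, the Kolmogorov--Riesz theorem gives a subsequence along which $B_h(\bar t)\to F$ for some real $F$. By \eqref{egorov}, $B_h(\bar t+h\tau)\to F\circ\Phi_{-\tau}$ for every $\tau$. Now \eqref{weyl}, \eqref{maximal}, lower semicontinuity of the norm and Fatou's lemma yield
\begin{equation}\label{average}
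 \frac1{2T}\int_{-T}^T\|\nabla_\xi(F\circ\Phi_{-\tau})\|_{L^2}^2\,d\tau\le K\qquad\text{for all }T>0 .
\end{equation}
Lemma \ref{lem:classical} shows that $F=1_Qf$ with $f$ radial.

It remains to return from time $\bar t$ to time $0$. Approximate $f$ in $L^2$ by $G(|\xi|^2/2)$ with $G\in C_c[0,\infty)$. Since $G(P)$ commutes with $H$, we have $\nn{B_h-G(P)}_2=\nn{B_h(\bar t)-G(P)}_2$. By \eqref{GP} we conclude that $B_h\to1_Qf$.
\end{proof}

The first of the two lemmas shows that an operator with moderate $\cK$ cannot concentrate near an algebraic hypersurface. To stay near it, the operator would need a small normal momentum, and this is incompatible with a small commutator $[x,B]$. The argument treats glancing rays and corners at once.

\begin{lemma}\label{lem:boundary}
For every nonzero real polynomial $\varphi$ there are $a\in(0,1]$ and $C$ such that, for all $B$ and all $h^{1/2}\le\eps\le1$,
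\[
 \int_0^1\nn{1_{\{|\varphi|\le\eps\}}B(t)}_2^2\,dt\le C\eps^a\,\cK(B).
\]
\end{lemma}

\begin{proof}
We may again assume that $B$ is a finite matrix in an eigenbasis of $H$. Let $\psi=e^{-itH}\psi_0$, where $\psi_0$ is a finite sum of eigenfunctions, and put $\mathcal E=\|\psi_0\|^2+\|P^{1/2}\psi_0\|^2$. For a smooth real vector field $Z$, the Schr\"odinger equation, \eqref{rellich} and two integrations by parts give the virial identity
\begin{multline*}
 h\frac{d}{dt}\re\langle\psi,Z\cdot p\psi\rangle=\re\sum_{j,k}\langle p_j\psi,\partial_jZ_k\,p_k\psi\rangle-\frac{h^2}2\int_{\partial Q}Z\cdot\nu\,|\partial_\nu\psi|^2\\
 -\frac{h^2}4\langle\psi,(\Delta\dv Z)\psi\rangle+h^2\re\langle V\psi,\,2Z\cdot\nabla\psi+(\dv Z)\psi\rangle .
\end{multline*}
Since $Q$ is Lipschitz, a partition of unity provides a smooth $Z$ with $Z\cdot\nu\ge1$ almost everywhere on $\partial Q$. Integrating the identity for this field over $[0,1]$ gives $h^2\int_0^1\int_{\partial Q}|\partial_\nu\psi|^2\le C\mathcal E$. For an arbitrary field we conclude that
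\begin{equation}\label{virial}
 \Bigl|\int_0^1\re\sum_{j,k}\langle p_j\psi,\partial_jZ_k\,p_k\psi\rangle\,dt\Bigr|\le C\bigl(\|Z\|_{L^\infty(Q)}+h^2\|Z\|_{C^3(\overline Q)}\bigr)\mathcal E .
\end{equation}

Let $g=\zeta(\varphi/\eps)$ and $A=\nabla\varphi\cdot p$. We choose
\[
 Z=\eps\,\nabla\varphi\int_0^{\varphi/\eps}\zeta(u)^2\,du .
\]
Then $Z=O(\eps)$, $\partial_jZ_k=g^2\,\partial_j\varphi\,\partial_k\varphi+O(\eps)$ and $\|Z\|_{C^3}\le C\eps^{-2}$. As $h\le\eps^2$, \eqref{virial} gives $\int_0^1\|gA\psi\|^2dt\le C\eps\mathcal E$. We sum this over the columns $\psi_0$ of $B$ and obtain
\begin{equation}\label{normal}
 \int_0^1\nn{gAB(t)}_2^2\,dt\le C\eps\,\cK(B).
\end{equation}

We now argue by induction on the degree of $\varphi$, the case of a constant being trivial. Choose a coordinate $q$ of $x$ such that $\varphi'=\partial\varphi/\partial q$ is not the zero polynomial. Then $[q,A]=ih\varphi'$. The map $X=[q,\cdot\,]$ is symmetric for the scalar product of $\nn\cdot_2$, and it commutes with multiplication by functions. For $B'=gB(t)$ we have $X(AB')-A(XB')=ih\varphi'B'$, and therefore
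\[
 ih\,\nn{\varphi'B'}_2^2=\langle\varphi'XB',AB'\rangle-\langle A^*\varphi'B',XB'\rangle,\qquad A^*=A-ih\Delta\varphi .
\]
No boundary terms arise, because all ranges lie in $H^1_0(Q)$. We have $\nn{XB'}_2\le\nn{[x,B(t)]}_2$. The norms of $AB'$ and $A^*\varphi'B'$ are at most $C\nn{gAB(t)}_2+Ch\eps^{-1}\nn B_2$. So \eqref{normal} and the Cauchy--Schwarz inequality give
\[
 \int_0^1\nn{\varphi'gB(t)}_2^2\,dt\le C\eps^{1/2}\,\cK(B).
\]
Finally,
\[
 1_{\{|\varphi|\le\eps\}}\le1_{\{|\varphi'|\le\eps^{1/8}\}}+\eps^{-1/4}(\varphi'g)^2 ,
\]
and the induction hypothesis applies to the first term on the right.
\end{proof}

The second lemma is purely classical.

\begin{lemma}\label{lem:classical}
Assume Condition \ref{cond}. If a real function $F\in L^2(Q\times\R^n)$ satisfies \eqref{average}, then $F(x,\xi)=f(\xi)$ with $f$ radial.
\end{lemma}

\begin{proof}
Write $F_\tau=F\circ\Phi_{-\tau}$. On a compact subset of $Q\times\R^n$, and for small $\tau$, we have $F_{\sigma+\tau}(x,\xi)=F_\sigma(x-\tau\xi,\xi)$ for every $\sigma$. In the sense of distributions, therefore,
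\[
 \nabla_\xi F_{\sigma+\tau}(x,\xi)=(\nabla_\xi F_\sigma-\tau\nabla_xF_\sigma)(x-\tau\xi,\xi).
\]
The left side is in $L^2$ for almost every $\tau$. Using two such values of $\tau$, we see that $F_\sigma\in H^1_{\rm loc}(Q\times\R^n)$ for every $\sigma$. In particular the chain rule applies to $F\circ\Phi_{-\tau}$ on $\Omega_{-\tau}$, hence almost everywhere.

We show that $F$ is invariant. Multiplying $\xi$ by a positive number only changes the speed along the trajectory. Differentiating this scaling relation gives
\[
 \xi\cdot\nabla_\xi F_\tau=(\xi\cdot\nabla_\xi F-\tau\,\xi\cdot\nabla_xF)\circ\Phi_{-\tau}.
\]
Divide by the conserved quantity $|\xi|$, square, and average over $\tau\in[-T,T]$. The mixed term drops out, and \eqref{average} gives $\frac{T^2}3\int|\xi|^{-2}|\xi\cdot\nabla_xF|^2\le K$ for all $T$. So $\xi\cdot\nabla_xF=0$. Then also $\xi\cdot\nabla_xF_\sigma=(\xi\cdot\nabla_xF)\circ\Phi_{-\sigma}=0$ for every $\sigma$. On each compact set it follows that $F_{\sigma+\tau}=F_\sigma$ for all $\sigma$ and all small $\tau$, where the bound on $\tau$ does not depend on $\sigma$. Hence $F_\sigma=F$ for all $\sigma$, and $\nabla_\xi F\in L^2$. Under (II) this finishes the proof.

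Assume (I). The Hamiltonian vector field $X_F=(\nabla_\xi F,-\nabla_xF)$ is invariant, because $F$ is invariant and the flow is symplectic. For $z=(x,\xi)$ put
\[
 (J(\tau,z),J'(\tau,z))=D\Phi_\tau(z)X_F(z).
\]
For each $\tau$ we then have $J(\tau,z)=\nabla_\xi F(\Phi_\tau z)$ almost everywhere. So $\int|J(\tau,z)|^2dz$ is finite and independent of $\tau$.

On the other hand, $|J|^2$ is a convex function of $\tau$. During free flight $J'$ is constant and equal to $dJ/d\tau$, so that $(|J|^2)''=2|J'|^2$. At a reflection at $y$ with incoming velocity $\xi$, the pair $(J,J')$ is replaced by
\[
 J_+=S_yJ,\qquad J'_+=S_yJ'-2(\xi\cdot\dot\nu)\nu-2(\xi\cdot\nu)\dot\nu .
\]
Here $\dot y=J-\frac{\nu\cdot J}{\nu\cdot\xi}\,\xi$ is the displacement of the point of reflection, and $\dot\nu$ is the derivative of $\nu$ along $\dot y$. Thus $|J_+|=|J|$ and
\[
 J_+\cdot J_+'-J\cdot J'=-2(\xi\cdot\nu)\,\dot y\cdot\dot\nu\ge0 ,
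\]
because $\xi\cdot\nu>0$ and the complement of $Q$ is locally convex.

The function $|J(1,z)|^2+|J(-1,z)|^2-2|J(0,z)|^2$ is therefore nonnegative, and its integral vanishes. So $|J|^2$ is affine on $[-1,1]$ for almost every $z$, which forces $\nabla_xF(z)=-J'(0,z)=0$. Since $Q$ is connected, $F=f(\xi)$.

Near a regular boundary point, Lebesgue measure has the form $|\xi\cdot\nu|\,dy\,d\xi\,d\tau$ in flow coordinates. The invariance of $F$ thus gives $f(S_y\xi)=f(\xi)$ for almost all $(y,\xi)$. The action of $O(n)$ on $L^2(\R^n)$ is continuous. Hence $f$ is invariant under $S_y$ for every regular $y$, and then under all of $O(n)$.
\end{proof}

\section*{Appendix: Hard spheres satisfy Condition \ref{cond}}

Consider $N\ge2$ spheres of diameter $\ell$ whose centres move in the cube $(0,L)^3$. The allowed configurations are those with $|x_i-x_j|>\ell$ for $i\ne j$. Choose an integer $m$ with $m^3\ge N$ and assume $\ell<L/m$. Divide the cube into $m^3$ equal cells. Choose $N$ of them which are connected through faces and include a corner cell, and put one sphere at the centre of each. Let $Q\subset\R^{3N}$ be the connected component of this configuration in the set of allowed configurations. It is bounded, open and semialgebraic. Its complement is locally convex at regular points, because the boundary there is a piece of a hyperplane or of a cylinder $|x_i-x_j|=\ell$.

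We first show that $Q$ is Lipschitz for all but finitely many $\ell$. The argument follows the Morse theory of \cite{BBK}. Write the constraints as $g_k>0$, where $g_k$ is the distance of a centre from a wall or one of the functions $|x_i-x_j|-\ell$. Suppose that at a boundary point some direction has positive scalar product with the gradients of all active constraints. Then $Q$ is locally the epigraph, in this direction, of a maximum of finitely many smooth functions, and so it is Lipschitz there.

If there is no such direction, a nontrivial nonnegative combination of the active gradients vanishes. This combination involves a pair of spheres, since the active wall gradients are linearly independent. Now partition the configurations of distinct points in $[0,L]^3$ into finitely many smooth semialgebraic manifolds, on each of which the set of active walls and the set of closest pairs are constant. This partition does not depend on $\ell$. On each manifold the function $\min_{i\ne j}|x_i-x_j|$ is smooth, and the vanishing combination shows that the given point is critical for it, with value $\ell$. By the semialgebraic Sard theorem \cite{BCR} there are only finitely many critical values.

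It remains to identify the group generated by the reflections. A sphere can be moved along a coordinate axis until it touches the sphere in an adjacent cell, without touching anything else. For each adjacent pair $(i,j)$, the normals of $\partial Q$ therefore include multiples of the vectors with entries $e$ and $-e$ in the places $i$ and $j$, for all $e$ in an open subset of $S^2$. The sphere in the corner cell can likewise reach three mutually orthogonal walls.

These normals span $\R^{3N}$. They cannot be split into two nonempty mutually orthogonal classes, because the chosen cells are connected. A subspace that is invariant under a reflection either contains its normal or is orthogonal to it. So the closed group generated by the reflections acts irreducibly, and it is clearly infinite. By the theorem of Eaton and Perlman \cite{EP}, a closed, infinite, irreducible subgroup of $O(n)$ generated by reflections equals $O(n)$. This proves (I).

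\begin{thebibliography}{99}

\bibitem{Albert1} D.~Z. Albert, The foundations of quantum mechanics and the approach to thermodynamic equilibrium, \emph{British J. Philos. Sci.} 45 (1994), 669--677.

\bibitem{Albert2} D.~Z. Albert, \emph{Time and Chance}, Harvard University Press, 2000.

\bibitem{BBK} Y.~Baryshnikov, P.~Bubenik and M.~Kahle, Min-type Morse theory for configuration spaces of hard spheres, \emph{Int. Math. Res. Not.} (2014), 2577--2592.

\bibitem{BDK} A.~Bassi, D.~D\"urr and M.~Kolb, On the long time behavior of free stochastic Schr\"odinger evolutions, \emph{Rev. Math. Phys.} 22 (2010), 55--89.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Bouchut} F.~Bouchut, Hypoelliptic regularity in kinetic equations, \emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.

\bibitem{Bunimovich} L.~A. Bunimovich, On the ergodic properties of nowhere dispersing billiards, \emph{Comm. Math. Phys.} 65 (1979), 295--312.

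\bibitem{Chen} E.~K. Chen, Time's arrow in a quantum universe: on the status of statistical mechanical probabilities, arXiv:1902.04564.

\bibitem{CKRZ} P.~Constantin, A.~Kiselev, L.~Ryzhik and A.~Zlato\v s, Diffusion and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008), 643--674.

\bibitem{CFS} I.~P. Cornfeld, S.~V. Fomin and Ya.~G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{Diosi} L.~Di\'osi, Models for universal reduction of macroscopic quantum fluctuations, \emph{Phys. Rev. A} 40 (1989), 1165--1174.

\bibitem{DHK} D.~D\"urr, G.~Hinrichs and M.~Kolb, On a stochastic Trotter formula with application to spontaneous localization models, \emph{J. Stat. Phys.} 143 (2011), 1096--1119.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, Quantum ergodicity for restrictions to hypersurfaces, \emph{Nonlinearity} 26 (2013), 35--52.

\bibitem{EP} M.~L. Eaton and M.~Perlman, Generating $O(n)$ with reflections, \emph{Pacific J. Math.} 73 (1977), 73--80.

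\bibitem{FNW} A.~Fannjiang, S.~Nonnenmacher and L.~Wo{\l}owski, Relaxation time of quantized toral maps, \emph{Ann. Henri Poincar\'e} 7 (2006), 161--198.

\bibitem{GZ} J.~Galkowski and M.~Zworski, Classical--quantum correspondence in Lindblad evolution, arXiv:2403.09345.

\bibitem{GRW} G.~C. Ghirardi, A.~Rimini and T.~Weber, Unified dynamics for microscopic and macroscopic systems, \emph{Phys. Rev. D} 34 (1986), 470--491.

\bibitem{GLMTZ} S.~Goldstein, J.~L. Lebowitz, C.~Mastrodonato, R.~Tumulka and N.~Zangh\`i, Approach to thermal equilibrium of macroscopic quantum systems, \emph{Phys. Rev. E} 81 (2010), 011109.

\bibitem{Hassell} A.~Hassell, Ergodic billiards that are not quantum unique ergodic, \emph{Ann. of Math.} 171 (2010), 605--618.

\bibitem{HRR} F.~Hern\'andez, D.~Ranard and C.~J. Riedel, Ehrenfest's theorem beyond the Ehrenfest time, arXiv:2306.13717.

\bibitem{Kolokoltsov} V.~N. Kolokoltsov, Quantum filtering and propagation of chaos for open quantum systems, with applications to quantum feedback control and quantum mean-field games, arXiv:2607.08507.

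\bibitem{Nash} J.~Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Necas} J.~Ne\v cas, \emph{Direct Methods in the Theory of Elliptic Equations}, Springer, 2012.

\bibitem{Simanyi} N.~Sim\'anyi, Singularities and non-hyperbolic manifolds do not coincide, \emph{Nonlinearity} 26 (2013), 1703--1717.

\bibitem{Sinai} Ya.~G. Sinai, Dynamical systems with elastic reflections, \emph{Russian Math. Surveys} 25 (1970), 137--189.

\bibitem{Tumulka} R.~Tumulka, The point processes of the GRW theory of wave function collapse, \emph{Rev. Math. Phys.} 21 (2009), 155--227.

\bibitem{Vrugt} M.~te~Vrugt, G.~I. T\'oth and R.~Wittkowski, Master equations for Wigner functions with spontaneous collapse and their relation to thermodynamic irreversibility, arXiv:2106.00137.

\bibitem{ZZ} S.~Zelditch and M.~Zworski, Ergodicity of eigenfunctions for ergodic billiards, \emph{Comm. Math. Phys.} 175 (1996), 673--682.

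\end{thebibliography}

\end{document}
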